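\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ini}{{\mathrm{in}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{The planetary geostrophic approximation at large Reynolds number:\\ convergence and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
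\maketitle

\begin{abstract}
We derive the frictionless planetary geostrophic equations, with variable Coriolis parameter, from the three dimensional Boussinesq equations. For stably stratified flows of any size and prepared initial data, every Leray--Hopf solution converges, with a rate, when the product of the Rossby and Reynolds numbers tends to zero. In particular, the viscosity may vanish in the limit. The condition is sharp: when the product stays away from zero, a diffusive instability destroys geostrophic balance in the energy norm. For variable Coriolis parameter we also prove global regularity of the limit system at every finite Reynolds number, and at infinite Reynolds number under an explicit condition on the rotation. The convergence proof rests on a modified relative energy in which one cross term cancels both the singular baroclinic term and the hydrostatic loss of derivative.
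\end{abstract}

\section{Introduction}

\subsection{The Boussinesq system and the frictionless planetary geostrophic approximation}

Consider a rotating fluid in the layer $\Omega=\TT^2\times(0,1)$, $\TT=\mathbb R/\mathbb Z$, with velocity $u=(v,w)\in\mathbb R^2\times\mathbb R$, temperature $T$ and pressure $p$. At the planetary scale it obeys the \emph{Boussinesq equations}
\begin{equation}\tag{BE}\label{BE}
\begin{cases}
\partial_tv+u\cdot\nabla v-\nu\Delta v+\eps^{-1}(fv^\perp+\nabla_hp)=0,\\
\delta^2(\partial_tw+u\cdot\nabla w-\nu\Delta w)+\eps^{-1}(\partial_zp-T)=0,\\
\nabla\cdot u=0,\\
\partial_tT+u\cdot\nabla T-\Delta T=Q.
\end{cases}
\end{equation}
Here $\nabla_h=(\partial_x,\partial_y)$, $v^\perp=(-v_2,v_1)$, and $Q$ is a smooth heat source. The Rossby number is $\eps$, the aspect ratio is $\delta$, and the Reynolds number is $1/\nu$. The Coriolis parameter $f=f(y)$ is smooth and positive, and $\beta:=f'$. We assume that $f$ is either constant or has only non-degenerate critical points. We impose
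\begin{equation}\label{bc}
w=0,\quad \partial_zv=0,\quad T=z\quad\text{on }\{z=0,1\},\qquad \int_\Omega v=0.
\end{equation}
The last condition is maintained by the mean pressure gradient: $\nabla p$ is horizontally periodic, but $p$ need not be. We extend $v$ evenly, and $w$, $T-z$, $Q$ oddly, to $\TT^2\times(\mathbb R/2\mathbb Z)$. Regularity always refers to these extensions.

Write $\bar a=\int_0^1a\,dz$ and $\tilde a=a-\bar a$ for the barotropic and baroclinic parts of a function $a$. For $\nu\le1$, the formal limit of \eqref{BE} as $\eps,\delta\to0$ is the \emph{planetary geostrophic system}
\begin{equation}\tag{PGE}\label{PGE}
\begin{cases}
fv_p^\perp+\nabla_hp_p=0,\qquad \partial_zp_p=T_p,\qquad \nabla\cdot u_p=0,\\
\partial_tT_p+u_p\cdot\nabla T_p-\Delta T_p=Q,\\
\partial_t\bar v_p+\Pi\,\nabla_h\cdot\overline{v_p\otimes v_p}=\nu\Delta\bar v_p .
\end{cases}
\end{equation}
The first two lines are the thermocline equations. They contain the thermal wind relation $f\partial_zv_p=\nabla_h^\perp T_p$ and the Sverdrup relation $f\partial_zw_p=\beta v_{p,2}$. They determine $\tilde v_p$ and $w_p$ from $T_p$, and force $\beta\bar v_{p,2}=0$. The last line is the solvability condition that determines $\bar v_p$. In it, $\Pi$ is the orthogonal projection onto the divergence-free fields $a$ on $\TT^2$ with zero mean and $\beta a_2=0$. If $f$ is not constant, then $\bar v_p=(V(t,y),0)$ is a zonal flow, and
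\begin{equation}\label{zonal}
\partial_tV+\partial_y\langle\tilde v_{p,1}\tilde v_{p,2}\rangle=\nu\partial_y^2V,
\end{equation}
where $\langle\cdot\rangle$ is the average in $(x,z)$. The value $\nu=0$ is allowed in \eqref{PGE}.

\smallskip

The thermocline equations go back to Robinson and Stommel \cite{RS}, Welander \cite{We} and Phillips \cite{Ph}. They underlie the theory of the large scale ocean circulation \cite{Pe}. Their formal derivation asks that the Rossby number and the Ekman number $\eps\nu$ be small, and places no upper bound on the Reynolds number. Without horizontal heat diffusion they have baroclinic instabilities of unbounded growth rate \cite{CdV}, so we keep the heat diffusion fixed.

Much of the mathematical theory concerns models in which friction is added to the geostrophic balance; see Samelson, Temam and Wang \cite{STW} and Cao and Titi \cite{CT}. With viscous friction, $v_p$ is one derivative smoother than $T_p$. With exact balance it is one derivative rougher. In that case Liu, Samelson and Wang \cite{LSW} constructed global weak solutions of a model whose velocity is determined statically by the temperature.

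\smallskip

The planetary geostrophic limit is less well understood than the hydrostatic limit \cite{LT} or the quasi-geostrophic limit \cite{BB}, because its singular operator is not skew-symmetric. Two works are closest to this one. Bresch, G\'erard-Varet and Grenier \cite{BGG} start from the viscous primitive equations and treat smooth solutions with prepared data, locally in time. They control the singular operator by a normal form together with the viscous terms. Budahazy and Liu \cite{BL} start from the Boussinesq equations and treat general data for all time, with $f=1$, $\nu=1/\eps$ and $\eps=\delta^\alpha$, $0<\alpha<2$. In their regime the Reynolds number tends to zero, the Ekman number is one, and the limit is the viscous model of \cite{CT}. To our knowledge, no derivation was available for Reynolds numbers tending to infinity.

\smallskip

This paper determines how large the Reynolds number can be. For stably stratified flows the condition is
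\[
\mathrm{Ro}\cdot\mathrm{Re}=\eps/\nu\longrightarrow0 .
\]
It is sufficient by theorem \ref{thm:limit} and necessary by theorem \ref{thm:failure}. The obstruction is the diffusive instability known, at the linear level, from Goldreich and Schubert \cite{GS}, Fricke \cite{Fr} and McIntyre \cite{Mc}. Theorem \ref{thm:pge} supplies the smooth limit solutions.

\smallskip

The results are stated in section \ref{sec:results}, followed by the scaling and the notation. Section \ref{sec:strategy} explains the method and splits the solution into a balanced flow and a free flow. Section \ref{sec:pge} treats the limit system. Sections \ref{sec:balanced} and \ref{sec:free} estimate the two flows, and section \ref{sec:proof} completes the convergence proof. The instability is proved in section \ref{sec:failure}.

\subsection{Main results}\label{sec:results}

\begin{theorem}[Regularity of the limit system]\label{thm:pge}
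Let $T_0$ and $\bar v_0=\Pi\bar v_0$ be smooth, and let $\nu\in[0,1]$. Then \eqref{PGE} has a unique smooth solution with these data on a time interval independent of $\nu$, with bounds independent of $\nu$. If $Q=0$ and $\partial_zT_0>0$ on $\overline\Omega$, then $\partial_zT_p>0$ as long as the solution exists. If $f$ is not constant, the solution is global in each of the following cases:
\begin{enumerate}
\item[(i)] $\nu>0$;
\item[(ii)] $Q=0$, $\partial_zT_0>0$ on $\overline\Omega$, and $\min f>1/(2\pi)$.
\end{enumerate}
In case (ii), on every bounded time interval, all derivatives of the solution and $1/\partial_zT_p$ are bounded uniformly in $\nu\in[0,1]$, and the solution lies within $O(\nu)$ in $L^2$ of the solution for $\nu=0$.
\end{theorem}
\begin{proof}See section \ref{sec:pge}.\end{proof}

Put $U=(v,\delta w)$. A \emph{Leray--Hopf solution} of \eqref{BE}, \eqref{bc} is a distributional solution with the above parities such that, on bounded time intervals, $U\in C_wL^2\cap L^2H^1$ and $T\in L^\infty L^\infty\cap L^2H^1$, and such that for every $t$
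\begin{equation}\label{leray}
\tfrac12\|U(t)\|_2^2+\nu\int_0^t\|\nabla U\|_2^2\le\tfrac12\|U(0)\|_2^2+\eps^{-1}\int_0^t\!\int_\Omega Tw .
\end{equation}
Leray's construction gives such solutions for all time. Since $\partial_tT\in L^2H^{-1}$, the temperature is continuous in $L^2$ and obeys the maximum principle. We measure the initial error by
\[
E_\ini:=\|v(0)-v_p(0)\|_2+\delta\|w(0)\|_2+\eps^{-1/2}\|T(0)-T_p(0)\|_2 .
\]

\begin{theorem}[Planetary geostrophic approximation]\label{thm:limit}
Given $f$, $Q$ and $M,\cT>0$, there are $\sigma_0,C>0$ with the following property. Suppose that $\eps,\delta>0$ and $\nu$ satisfy
\begin{equation}\label{regime}
\nu\le1,\qquad \eps\le\sigma_0\nu,\qquad \delta\le\min\{\eps^{1/2},\nu^2/\eps\},
\end{equation}
and put $\rho=\eps^{3/8}\nu^{1/8}$. Let $(u_p,T_p)$ be a smooth solution of \eqref{PGE} on $[0,\cT]$, with space-time $C^{30}$ norm at most $M$ and $\partial_zT_p\ge1/M$. Then every Leray--Hopf solution of \eqref{BE} with $\|T(0)\|_\infty\le M$ and $E_\ini\le M\rho$ satisfies
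\begin{equation}\label{rate}
\sup_{0\le t\le\cT}\bigl(\|v-v_p\|_2+\|w-w_p\|_{H^{-1}}+\|T-T_p\|_2\bigr)
+\|\nabla(T-T_p)\|_{L^2(0,\cT;L^2)}\le C\rho .
\end{equation}
\end{theorem}
\begin{proof}See sections \ref{sec:balanced}--\ref{sec:proof}.\end{proof}

Since $\eps^{1/2}\le\rho\le\eps^{3/8}$, the initial data of the limit solution are themselves admissible. The condition on $\delta$ holds whenever $\delta\le\eps$. For $\nu\ge\eps^{3/4}$ it reads $\delta^2\le\eps$, which includes the aspect ratios of \cite{BL}. For non-constant $f$ and $Q=0$, theorem \ref{thm:pge}(i) shows that at each fixed Reynolds number \eqref{rate} holds for all smooth stably stratified data and all $\cT$.

\begin{theorem}[Failure of the approximation]\label{thm:failure}
Let $Q=0$ and $B>0$. There are $c>0$ and a global smooth solution of \eqref{PGE}, independent of $\nu$ and with $\partial_zT_p\ge1/2$, with the following property. For all small $\eps$, all $0<\nu\le B\eps$ and $\delta=\eps$, system \eqref{BE} has a global smooth solution such that $0\le T(0)\le1$, $E_\ini\le\eps^{1/2}$, and
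\[
\|v(t_*)-v_p(t_*)\|_2\ge c\qquad\text{at some time } t_*\le\eps\log(1/\eps).
\]
\end{theorem}
\begin{proof}See section \ref{sec:failure}.\end{proof}

\begin{corollary}[The sharp threshold]\label{cor}
Let $Q=0$, let $f$ be non-constant with $\min f>1/(2\pi)$, and let $\delta=\eps$ and $\nu=\nu(\eps)\in(0,1]$. The following are equivalent as $\eps\to0$.
\begin{enumerate}
\item[(a)] $\eps/\nu\to0$.
\item[(b)] For all smooth data of \eqref{PGE} with $\partial_zT_0>0$ on $\overline\Omega$, all $\cT>0$, and every family of Leray--Hopf solutions with $\|T(0)\|_\infty=O(1)$ and $E_\ini=O(\eps^{1/2})$, one has $(v-v_p,T-T_p)\to0$ in $L^\infty(0,\cT;L^2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorems \ref{thm:pge}(ii) and \ref{thm:limit} show that (a) implies (b). If (a) fails, then $\nu\le B\eps$ along a sequence, and theorem \ref{thm:failure} contradicts (b).
\end{proof}

Unlike \cite{BL}, we need prepared data. Lateral walls and the equator are not treated. Outside cases (i) and (ii) we do not prove that the limit solution is global, and theorem \ref{thm:limit} then applies while it stays smooth and stably stratified. Theorem \ref{thm:failure} concerns the norm in \eqref{rate}, and makes no claim about weak limits.

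\subsection{Non-dimensionalization}

In terms of the characteristic numbers of \cite[section 1.3]{BL}, system \eqref{BE} corresponds to
\[
\iota=\delta,\qquad \mathrm{Ma}^2=\mathrm{Ro}=\eps,\qquad \mathrm{Fr}^2=\eps\delta^2,\qquad
\mathrm{Re}_h=\mathrm{Re}_v=1/\nu,\qquad \mathrm{Pe}_h=\mathrm{Pe}_v=1 .
\]
Our $T$ has the opposite sign, so that stable stratification means $\partial_zT>0$. The unit diffusivity and unit temperature difference are normalizations, because the size of $f$ is arbitrary. The condition $\min f>1/(2\pi)$ is therefore a bound on the P\'eclet number of the thermal wind. It does not limit the gradients or the velocity of the data, and it is not used in theorems \ref{thm:limit} and \ref{thm:failure}.

The Prandtl number is $\mathrm{Pr}=\nu$, and the Richardson number $\mathrm{Ri}$ of a balanced flow is of order $1/\eps$. McIntyre's instability criterion \cite{Mc}, $\mathrm{Ri}\lesssim(1+\mathrm{Pr})^2/\mathrm{Pr}$, thus becomes $\nu\lesssim\eps$.

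\subsection{Functional spaces and notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product and the associated duality. We use the two dimensional Ladyzhenskaya inequality, and the incompressibility, in the forms
\begin{equation}\label{lady}
\|a\|_{L^4_{xy}L^2_z}^2\lesssim\|a\|_2\|a\|_{H^1},\qquad |w|\le\overline{|\nabla_h\cdot v|}.
\end{equation}

For a function $\vartheta$, let $P=P[\vartheta]$ solve $\partial_zP=\vartheta$, $\bar P=0$. The \emph{geostrophic velocity} of $\vartheta$ is the divergence-free field
\begin{equation}\label{ug}
u_g[\vartheta]=(v_g[\vartheta],w_g[\vartheta])=\Bigl(f^{-1}\nabla_h^\perp P,\ \beta f^{-2}\int_0^z\partial_xP\Bigr).
\end{equation}
It depends linearly on $\nabla_h\vartheta$, with no further loss of derivative, and $u_p=\bar v_p+u_g[T_p]$. Horizontal fields are regarded as three dimensional fields with zero vertical component.

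Let $\PP$ be the orthogonal projection onto divergence-free fields of zero mean on $\TT^2$, and $\QQ=I-\PP$. For such a field $a$, define $\cL a$ and $\cK a$ by
\begin{equation}\label{LK}
\cL a=\PP(fa^\perp),\qquad f(\cK a)^\perp=\QQ(fa^\perp).
\end{equation}
Then $\curl\cL a=\beta a_2$. Hence $\cL\bar v_p=0$ and
\begin{equation}\label{Lsmooth}
\|\cL a\|_{H^1}\lesssim\|a\|_2 .
\end{equation}
We write $\PP_\delta$ for the orthogonal projection onto the zero-mean fields $(v,W)$ on the extended torus with $\delta\nabla_h\cdot v+\partial_zW=0$. By the Marcinkiewicz multiplier theorem, $\PP_\delta$ is bounded on $L^q$, $1<q<\infty$, uniformly in $\delta$.

In sections \ref{sec:strategy} and \ref{sec:balanced}--\ref{sec:proof} we assume the hypotheses of theorem \ref{thm:limit}, with $\sigma_0$ small. There the constants in $\lesssim$ depend only on $f,Q,M,\cT$.

\section{Strategy and the balanced flow--free flow decomposition}\label{sec:strategy}

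Let $(u',\theta)$ be the deviation of $(u,T)$ from the limit solution, and let $n=\partial_zT_p$. The natural relative energy is the sum of the kinetic energy $\frac12\|U'\|_2^2$ and the available potential energy $\frac1{2\eps}\int\theta^2/n$. The buoyancy work cancels in its time derivative, but two terms remain:
\begin{equation}\label{bad}
-\int_\Omega w'v'\cdot\partial_zv_p-\frac1\eps\int_\Omega\frac\theta n\,v'\cdot\nabla_hT_p .
\end{equation}
The first loses a derivative, and absorbing it by viscosity produces a growth rate $1/\nu$. The second produces a growth rate $\eps^{-1/2}$. By the thermal wind relation, \emph{both} terms appear, with the same coefficients, in the time derivative of $\int\theta\,v'\cdot\partial_zv_p/n$. We subtract this quantity from the energy. What is left is the work of the pressure on the displaced isotherms, and heat diffusion controls its baroclinic part.

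This cancellation is a form of the classical relation between the Eliassen--Palm flux \cite{EP} and form drag. It amounts to comparing velocities at equal temperature rather than at equal height, as one does in isopycnal coordinates \cite{BD}. It is related in spirit to the normal form of \cite{BGG} and to the relative entropy of Brenier and Cullen \cite{BC}.

The barotropic pressure still leaves a singular term, because a barotropic error moves the isotherms at order one. We therefore let the reference temperature respond to the barotropic flow of the Boussinesq solution itself. Building the reference flow from the unknown solution follows the buoyancy flow--free flow decomposition of \cite{BL}.

Set $\sigma=\eps/\nu$ and $K=\nu^{-1/2}\sigma^{-1/3}$. Then $\rho=\nu^{1/2}\sigma^{3/8}$, $\eps\le\sigma$, and
\begin{equation}\label{param}
\delta\le\eps^{1/2}\le\rho=\sigma^{1/24}K^{-1},\qquad K^{-2}=\sigma^{1/6}(\eps\nu)^{1/2},\qquad \eps\nu K^3\le1 .
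\end{equation}
Let $S_K$ be the projection onto horizontal wave vectors $|k|\le K$. Let $v_\beta$ be the small barotropic corrector of proposition \ref{prop:beta} below, which depends only on the limit solution and the parameters. Define
\[
\bar v'=\bar v-\bar v_p-v_\beta,\qquad \xi=v_\beta+\cK S_K\bar v'.
\]
The \emph{balanced flow} $(u^*,T^*)$ is defined successively by
\begin{equation}\tag{BF}\label{BF}
\begin{cases}
\partial_tT^*+(\bar v_p+\xi+u_g[T^*])\cdot\nabla T^*-\Delta T^*=Q,\qquad T^*(0)=T_p(0),\\
u^0=\bar v_p+v_\beta+u_g[T^*],\qquad N=\partial_tv^0+u^0\cdot\nabla v^0-\nu\Delta v^0,\\
v_a=\eps f^{-1}\tilde N^\perp,\qquad w_a=-\int_0^z\nabla_h\cdot v_a,\qquad u^*=u^0+u_a .
\end{cases}
\end{equation}
The fields $u^0$ and $u_a$ are divergence-free and satisfy the velocity conditions in \eqref{bc}. Put $U^*=(v^*,\delta w^*)$ and $U_a=(v_a,\delta w_a)$. Take $p^*=P[T^*]+\bar p^*$, where $\nabla_h\bar p^*=-\QQ(\eps\bar N+f(\bar v^0)^\perp)$. Then $\partial_zp^*=T^*$, and the balanced flow solves \eqref{BE} up to the residuals
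\begin{equation}\label{res}
\begin{aligned}
R&:=\partial_tU^*+u^*\cdot\nabla U^*-\nu\Delta U^*+\eps^{-1}\bigl(f(v^*)^\perp+\nabla_hp^*,\,0\bigr),\\
R_T&:=\partial_tT^*+u^*\cdot\nabla T^*-\Delta T^*-Q=(u_a-\cK S_K\bar v')\cdot\nabla T^* .
\end{aligned}
\end{equation}

From now on, $(u',\theta)=(u-u^*,T-T^*)$ is the \emph{free flow}, and $U'=(v',\delta w')$. The vertical mean of $v'$ is the field $\bar v'$ defined above. With $D=\partial_t+u\cdot\nabla$, the free flow satisfies
\begin{equation}\tag{FF}\label{FF}
\begin{cases}
\partial_tU'-\nu\Delta U'=\PP_\delta\cF,\qquad
\cF:=-u\cdot\nabla U'-u'\cdot\nabla U^*-R-\eps^{-1}\bigl(fv'^\perp,\,-\theta/\delta\bigr),\\
D\theta-\Delta\theta=-u'\cdot\nabla T^*-R_T .
\end{cases}
\end{equation}

\section{Well-posedness of the limit system and the temperature estimates}\label{sec:pge}

This section proves theorem \ref{thm:pge}. We drop the subscript $p$, and write $\vartheta=T-z$ and $P=P[\vartheta]$. Constants may depend on the data and on a bounded time interval. They do not depend on $\nu$, except in case (i).

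\paragraph{Local theory.} Let $Y_s=\|\nabla\vartheta\|_{H^s}^2+\|\bar v\|_{H^s}^2$. By \eqref{ug} and the standard product estimates,
\[
\|u\cdot\nabla T\|_{H^s}\lesssim(1+\|\nabla T\|_\infty+\|\bar v\|_\infty)Y_s^{1/2},\qquad
\|\nabla_h\cdot\overline{\tilde v\otimes\tilde v}\|_{H^s}\lesssim\|\nabla T\|_\infty\|\nabla^2\vartheta\|_{H^s}.
\]
Together with the commutator estimate for $\bar v\cdot\nabla\bar v$, this gives
\begin{equation}\label{Ys}
Y_s'+\|\nabla^2\vartheta\|_{H^s}^2\lesssim\bigl(1+\|\nabla T\|_\infty^2+\|\bar v\|_\infty^2+\|\nabla\bar v\|_\infty\bigr)(1+Y_s).
\end{equation}
For non-constant $f$ one has $\bar v\cdot\nabla\bar v=0$, and the term $\|\nabla\bar v\|_\infty$ is absent. Galerkin's method with $s\ge3$ gives a local smooth solution, uniformly in $\nu$. The same estimate for the difference of two smooth solutions, with $s=0$, gives uniqueness and Lipschitz dependence on $\nu$.

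\paragraph{Stratification.} The maximum principle bounds $T$ on $\Omega$. Differentiate the temperature equation in $z$, and use $\partial_zv\cdot\nabla_hT=0$ and $f\partial_zw=\beta v_2=u\cdot\nabla f$. The potential vorticity $q=f\partial_zT$ then solves
\[
\partial_tq+u\cdot\nabla q=f\Delta(q/f)=\Delta q+2f(1/f)'\partial_yq+f(1/f)''q+f\partial_zQ
\]
on the extended torus. If $Q=0$ and $q(0)>0$, the maximum principle gives
\begin{equation}\label{pv}
e^{-Ct}\min q(0)\le q\le e^{Ct}\max q(0),\qquad C=\|f(1/f)''\|_\infty .
\end{equation}

\paragraph{A continuation criterion.} Now let $f$ be non-constant, and write $V=-\partial_y\psi$. Then
\begin{equation}\label{Psi}
u=\curl\Psi,\qquad u\cdot\nabla T=\nabla\cdot(\Psi\times\nabla T),\qquad
\Psi=\Bigl(0,\ \beta f^{-2}\int_0^zP,\ -f^{-1}P-\psi\Bigr).
\end{equation}
We use the following result of Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ}, and of Friedlander and Vicol \cite{FV}, who applied it to the magneto-geostrophic equation. \emph{Bounded smooth solutions of $\partial_ta=\nabla\cdot((I+d)\nabla a)$, with $d$ skew-symmetric, satisfy scale-invariant interior H\"older estimates whose exponent and constant depend only on the dimension and on $\|d\|_{L^\infty BMO}$.} The bounded source $Q$ is added by Duhamel's formula, and the local theory covers small times. Since $P$ is bounded,
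\begin{equation}\label{DG}
\text{a bound for $\psi$ in $L^\infty BMO$ implies a bound for $T$ in $L^\infty C^\gamma$, for some $\gamma\in(0,\tfrac12]$.}
\end{equation}

\begin{proposition}[Continuation]\label{prop:cont}
A bound for $V$ in $L^\infty(0,\cT;L^2)$ implies bounds for every $Y_s$ on $[0,\cT)$, uniformly in $\nu\in[0,1]$.
\end{proposition}
\begin{proof}
Normalized to have zero mean, $\psi$ is bounded in $C^{1/2}$. By \eqref{DG}, $\Psi$ is bounded in $C^\gamma$. By mollification, $\Psi=\Psi_1+\Psi_2$, where $\Psi_2$ is as small as we wish in $C^{\gamma/2}$ and $\Psi_1$ is bounded in $C^1$. The Schauder estimate for the heat equation gives
\[
\sup_t\|\vartheta\|_{C^{1+\gamma/2}}\lesssim1+\sup_t\|\curl\Psi_1\cdot\nabla T\|_\infty+\sup_t\|\Psi_2\times\nabla T\|_{C^{\gamma/2}} .
\]
The last term is absorbed by smallness, and the preceding one by interpolation with $\|\vartheta\|_\infty$. So $\nabla T$ is bounded. The estimate for $Y_1$ now reads
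\[
Y_1'+\|\nabla^2\vartheta\|_{H^1}^2\lesssim1+Y_1+\|V\nabla\partial_xT\|_2^2
\lesssim1+Y_1+\|V\|_2^2\|\vartheta\|_{H^2}\|\vartheta\|_{H^3},
\]
by Agmon's inequality in $y$. Hence $Y_1$ and $\|V\|_\infty$ are bounded, and \eqref{Ys} bounds every $Y_s$.
\end{proof}

\paragraph{Case (i).} By \eqref{zonal} we may choose $\psi$ so that
\[
\partial_t\psi-\nu\partial_y^2\psi=\tau:=\langle\tilde v_1\tilde v_2\rangle,\qquad |\tau|\lesssim\langle|\nabla\vartheta|^2\rangle .
\]
Let $\chi(y)$ be a cut-off adapted to an interval of length $r\le1$. Test $\partial_t\vartheta+u\cdot\nabla\vartheta+w=\Delta\vartheta+Q$ with $\chi^2\vartheta$. The zonal flow drops out, $\vartheta$ is bounded, and $\|\chi v_2\|_2+\|\chi w\|_2\lesssim\|\chi\nabla\vartheta\|_2$. Therefore
\[
\frac d{dt}\|\chi\vartheta\|_2^2+\|\chi\nabla\vartheta\|_2^2\lesssim r^{-1}.
\]
So the integral of $|\tau|$ over any rectangle of width $r$ and duration $r^2$ is $O(r)$. By periodicity this also holds for $r>1$ on a bounded time interval.

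Fix a time and an interval $J$ of length $r$, and write $\psi$ by Duhamel's formula. The part of $\tau$ within parabolic distance $2r$ of $J$ contributes $O(r)$ to $\|\psi\|_{L^1}$. The derivative of the heat kernel is $O((|y|+\sqrt t)^{-2})$. Hence the rest of $\tau$ contributes at most $C\sum_{j\ge1}(2^jr)^{-2}2^jr\lesssim1/r$ to $|\partial_y\psi|$ on $J$. Thus $\psi$ is bounded in $BMO$, and $T$ is bounded in $C^\gamma$ by \eqref{DG}.

Since $(V\partial_xT,\Delta\vartheta)=-(\partial_yV,\partial_xT\,\partial_yT)$, we have
\[
Y_0'+\|\Delta\vartheta\|_2^2+\nu\|\partial_yV\|_2^2\lesssim1+\|\nabla\vartheta\|_4^4 .
\]
Apply $\|\nabla a\|_4^2\lesssim\|a\|_\infty\|\Delta a\|_2$ to the difference between $\vartheta$ and a mollification of it. The H\"older bound gives $\|\nabla\vartheta\|_4^4\le\kappa\|\Delta\vartheta\|_2^2+C_\kappa$ for every $\kappa>0$. So $Y_0$ is bounded, and proposition \ref{prop:cont} applies.

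\paragraph{Case (ii).} Here $0\le T\le1$ on $\Omega$, and $\partial_zT$ is bounded by \eqref{pv}. Write $T_x=\partial_xT$. Then $\partial_xu=u_g[T_x]$ and $\nabla_h\cdot\partial_xv=-\beta\partial_xv_2/f$. Wirtinger's inequality in $z$ gives $\|\partial_xv\|_2\le(\pi\min f)^{-1}\|\nabla T_x\|_2$. Consequently
\begin{align*}
\frac12\frac d{dt}\|T_x\|_2^2+\|\nabla T_x\|_2^2
&=\bigl(T-\tfrac12,\ \partial_xv\cdot\nabla_hT_x+T_x\nabla_h\cdot\partial_xv\bigr)-(\partial_xw\,\partial_zT,T_x)\\
&\le\frac{1}{2\pi\min f}\|\nabla T_x\|_2^2+C\|T_x\|_2\|\nabla T_x\|_2 .
\end{align*}
Thus $T_x$ is bounded in $L^\infty L^2\cap L^2H^1$. Every nonlinear term contains an $x$ derivative. By \eqref{lady}, the embedding $H^1\subset L^\infty_yL^2_{xz}$, and the identity $\partial_y\langle\partial_xP\,\partial_yP\rangle=\langle\partial_xP\,\partial_y^2P\rangle$,
\[
\|u\cdot\nabla T\|_2^2\lesssim1+\|T_x\|_{H^1}^2\|V\|_2^2+\|T_x\|_{H^1}\|\nabla\vartheta\|_2\|\Delta\vartheta\|_2,\qquad
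\|\partial_y\tau\|_2\lesssim\|T_x\|_{H^1}\|\Delta\vartheta\|_2 .
\]
It follows that $Y_0'\lesssim(1+\|T_x\|_{H^1}^2)(1+Y_0)$, uniformly in $\nu\in[0,1]$. Gr\"onwall's inequality, proposition \ref{prop:cont} and \eqref{pv} complete the proof of theorem \ref{thm:pge}.\qed

\section{Estimates of the balanced flow}\label{sec:balanced}

The balanced flow varies horizontally on the scale $1/K$. Let $(k,l)$ denote the horizontal and vertical wave numbers, and set
\[
[a]_m^2=\sum_{k,l}\omega_m(k,l)^2|\hat a(k,l)|^2,\qquad \omega_m=(1+|k|/K)^m(1+|l|)^m .
\]
For $2\le m\le8$ one has $\sum\omega_m^{-2}\lesssim K^2$ and $\omega_m^{-2}*\omega_m^{-2}\lesssim K^2\omega_m^{-2}$. By the Cauchy--Schwarz inequality and the definition,
\begin{equation}\label{X}
\|a\|_\infty\lesssim K[a]_m,\quad [ab]_m\lesssim K[a]_m[b]_m,\quad
[\nabla_ha]_{m-1}\le K[a]_m,\quad [\partial_za]_{m-1}\le[a]_m .
\end{equation}
Multiplication by a function bounded in $C^{2m}$ is bounded for $[\cdot]_m$, and so is $\cK$. Moreover $[u_g[\vartheta]]_m\lesssim[\nabla\vartheta]_m$, and $[S_Ka]_m\lesssim\|S_Ka\|_2$ if $a$ is independent of $z$.

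The limit system ignores the part $R_0:=(\PP-\Pi)\nabla_h\cdot\overline{v_p\otimes v_p}$ of the barotropic forcing. We first remove it.

\begin{proposition}[Barotropic corrector]\label{prop:beta}
There is a smooth field $v_\beta=\PP v_\beta$ on $\TT^2$ such that $\|\nabla v_\beta\|_\infty\lesssim1$ and
\[
[v_\beta]_8+[\partial_tv_\beta]_8+\|\bar v_p\cdot\nabla v_\beta\|_2+\sqrt\nu\,\|\nabla v_\beta\|_2+\|\eps^{-1}\cL v_\beta+R_0\|_2\lesssim\rho .
\]
\end{proposition}
\begin{proof}
If $f$ is constant, then $R_0=0$ and we take $v_\beta=0$. Otherwise $R_0$ has zero mean in $x$, so $\curl R_0=\partial_x\zeta$ with $\zeta$ smooth and of zero mean in $x$. Put $d=\rho^{2/3}=\nu^{1/3}\sigma^{1/4}$. Then $Kd\ge1$, $\eps\le d^3$ and $\sqrt\nu\,\eps\le d^4$. Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-1,1]$ and $\int\chi=0$. Let $y_j$ be the zeros of $\beta$, and define
\[
\chi_d=\sum_j\chi\Bigl(\frac{y-y_j}d\Bigr),\qquad v_\beta=-\eps\nabla_h^\perp\Bigl(\frac{1-\chi_d}{\beta}\,\zeta\Bigr).
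\]
The zeros are simple, so the $m$-th derivative of $(1-\chi_d)/\beta$ is $O((d+\min_j|y-y_j|)^{-1-m})$. Hence $\|\partial_y^mv_\beta\|_2\lesssim\eps d^{-m-3/2}$ and $\|\nabla v_\beta\|_\infty\lesssim\eps d^{-3}$. Derivatives in $t$ and $x$ do not change these bounds, and $\bar v_p\cdot\nabla=V\partial_x$. This proves all the estimates but the last.

Finally, $\curl(\eps^{-1}\cL v_\beta+R_0)=\chi_d\partial_x\zeta$. Since $\int\chi=0$, the function $\chi_d$ has a periodic primitive of size $O(d^{3/2})=O(\rho)$ in $L^2$. So this curl is $O(\rho)$ in $H^{-1}$.
\end{proof}

The function $\|S_K\bar v'\|_2$ is continuous and is $O(\rho)$ at $t=0$. Let $t_1\in(0,\cT]$ be maximal such that
\begin{equation}\label{boot1}
K\|S_K\bar v'\|_2\le\sigma^{1/48}\qquad\text{on }[0,t_1].
\end{equation}
In this section and the next two, put $\vartheta=T^*-T_p$ and
\begin{gather*}
n=\partial_zT^*,\qquad g=\frac{\nabla_h^\perp T^*}{fn}=\frac{\partial_zv^0}{n},\\
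e=\rho+\|S_K\bar v'\|_2+[\nabla\vartheta]_8,\qquad e_1=e+[\nabla^2\vartheta]_7+[\partial_t\vartheta]_7,\qquad \mu=1+Ke_1 .
\end{gather*}

\begin{proposition}[Size of the balanced flow]\label{prop:size}
The balanced flow exists on $[0,t_1]$. There $n\ge1/(2M)$, and
\begin{gather}
[\nabla\vartheta(t)]_8^2+\int_0^te_1^2\lesssim\rho^2+\int_0^t\|S_K\bar v'\|_2^2,\qquad \int_0^{t_1}\mu^2\lesssim1,\label{e1}\\
Ke\lesssim1,\qquad \eps K\mu\le\sqrt\eps\,\mu\le e\mu\lesssim e_1\lesssim1,\qquad [U_a]_5\lesssim\eps\mu\lesssim\sqrt\eps\,e_1 .\label{e2}
\end{gather}
Moreover, pointwise,
\begin{equation}\label{coef}
\begin{gathered}
|u^0|+|U^*|+|\partial_zU^*|+|\nabla T^*|+|\nabla n|+|g|+|\partial_zg|\lesssim1,\\
|w^*|+|\nabla U^*|+|\partial_tn|+|\nabla g|\lesssim\mu,\qquad |\partial_tg|\lesssim K\mu,\qquad |\partial_zv_a|\lesssim\sqrt\eps\,\mu .
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
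We have $\vartheta(0)=0$ and
\begin{equation}\label{vartheta}
\partial_t\vartheta-\Delta\vartheta=F:=-u_p\cdot\nabla\vartheta-(\xi+u_g[\vartheta])\cdot\nabla(T_p+\vartheta).
\end{equation}
For fixed parameters, $\xi$ is smooth in space. It is Lipschitz in time by the vertical average of the momentum equation. So this semilinear heat equation has a local solution, which continues while $\nabla\vartheta$ is bounded, and which lies in $H^2_tH^m$ for all $m$. In particular $u^*\in H^1_tH^m$.

By \eqref{X}, $[F]_8\lesssim(1+K[\nabla\vartheta]_8)e$. As long as $K[\nabla\vartheta]_8\le1$, the identity
\[
\frac d{dt}[\nabla\vartheta]_8^2+[\Delta\vartheta]_8^2+[\partial_t\vartheta]_8^2=[F]_8^2
\]
and Gr\"onwall's inequality give the first bound in \eqref{e1}. By \eqref{boot1}, $Ke\lesssim\sigma^{1/48}$. Thus the solution extends to $[0,t_1]$, $n\ge1/(2M)$, and the second bound in \eqref{e1} holds. Equation \eqref{vartheta} and \eqref{X} give $e_1\lesssim Ke$. With \eqref{param}, this yields the first two assertions of \eqref{e2}.

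Since $[u^0-u_p]_8\lesssim e\lesssim1/K$, multiplication by $u^0$ is bounded for $[\cdot]_m$, $2\le m\le8$. The same is true of $\nabla T^*$ and $\xi$. Using $\tilde v^0=v_g[T^*]$ and $w^0=w_g[T^*]$, we obtain
\begin{equation}\label{N}
[\partial_tu^0]_6+[\tilde N]_6+[\partial_tw^0+u^0\cdot\nabla w^0-\nu\Delta w^0]_6\lesssim\mu .
\end{equation}
Hence $[v_a]_6\lesssim\eps\mu$ and $[w_a]_5\lesssim\eps K\mu$. Since $\delta K\le1$, this completes \eqref{e2}. The bounds \eqref{coef} follow from \eqref{X}, \eqref{e2} and $\|\nabla v_\beta\|_\infty\lesssim1$.
\end{proof}

\begin{proposition}[Residuals]\label{prop:res}
Suppose in addition that $K\|v'\|_2\lesssim1$ on $[0,t_2]\subset[0,t_1]$. Then $R=R_1+\sqrt\nu\,\nabla\cdot R_2$, and the function $r=e_1+\|R_1\|_2+\|R_2\|_2+\|R_T\|_2$ satisfies
\begin{equation}\label{r}
\int_0^tr^2\lesssim\rho^2+\int_0^t\|v'\|_2^2,\qquad t\le t_2 .
\end{equation}
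\end{proposition}
\begin{proof}
By \eqref{res} and \eqref{e2}, $\|R_T\|_2\lesssim e_1$. Since $\eps^{-1}fv_a^\perp=-\tilde N$,
\begin{align*}
R={}&\bigl(\PP\bar N+\eps^{-1}\cL v_\beta,\ \delta(\partial_tw^0+u^0\cdot\nabla w^0-\nu\Delta w^0)\bigr)\\
&+u^0\cdot\nabla U_a+v_a\cdot\nabla_hU^*+w_a\partial_zU^*-\nu\Delta U_a+\partial_tU_a .
\end{align*}
The barotropic equation in \eqref{PGE} gives
\[
\PP\bar N=R_0+\partial_tv_\beta-\nu\Delta v_\beta+\PP\bigl(\bar v_p\cdot\nabla v_\beta+v_\beta\cdot\nabla\bar v^0\bigr)
+\PP\nabla_h\cdot\overline{\tilde v^0\otimes\tilde v^0-\tilde v_p\otimes\tilde v_p}.
\]
Take $R_2=-\sqrt\nu\,\nabla(v_\beta+U_a)$. Recall that $\tilde v^0-\tilde v_p=v_g[\vartheta]$ is $O(e_1)$ in $H^1$. By proposition \ref{prop:beta} and \eqref{e2}--\eqref{N}, the field $R_2$ and all terms of $R_1$ other than $\partial_tU_a$ are $O(e_1)$ in $L^2$.

It remains to bound $\partial_tU_a$. By \eqref{N}, $[\partial_t\nabla\cdot(u^0\otimes v^0)]_4\lesssim K\mu$. Also $[\nu\Delta v_g[\partial_t\vartheta]]_4\lesssim\nu K^3e_1$. Hence, by \eqref{param} and \eqref{e2},
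\begin{equation}\label{dtva}
\|\partial_tU_a\|_2\lesssim[\partial_tv_a]_4\lesssim e_1+\eps[\nabla\partial_t^2\vartheta]_4 .
\end{equation}
The field $v''=v-v_p$ satisfies $\|v''\|_2\lesssim e+\|v'\|_2\lesssim1/K$ and
\[
\partial_t\bar v''=-\eps^{-1}\cL\bar v''-\PP\nabla_h\cdot\overline{v\otimes v-v_p\otimes v_p}-R_0+\nu\Delta\bar v''.
\]
The first term on the right is large, but it gains a derivative by \eqref{Lsmooth}. Bernstein's inequality on $\TT^2$ and \eqref{param} give
\[
\eps\|S_K\partial_t\bar v''\|_{H^1}\lesssim\|v''\|_2+\eps K^2\bigl(\|v''\|_2+K\|v''\|_2^2\bigr)+\eps+\eps\nu K^3\|v''\|_2\lesssim e+\|v'\|_2 .
\]
Since $\xi=(I-\cK S_K)v_\beta+\cK S_K\bar v''$, we get $\eps[\partial_t\xi]_4+\eps[\nabla\partial_t\xi]_4\lesssim e+\|v'\|_2$. Next, $\partial_tF=-\partial_t\xi\cdot\nabla_hT^*+F_1$ with $[F_1]_6\lesssim\mu$. Therefore
\[
\eps[\nabla\partial_tF]_4\lesssim\eps[\nabla\partial_t\xi]_4+\eps\mu[\partial_t\xi]_4+\eps K\mu\lesssim e_1+\|v'\|_2 .
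\]
Finally, $\partial_t\vartheta(0)=-\xi(0)\cdot\nabla_hT_p(0)$, so $\eps[\nabla^2\partial_t\vartheta(0)]_4\lesssim\eps K^2\rho\le\rho$. The energy identity for the heat equation solved by $\nabla\partial_t\vartheta$ yields
\[
\eps^2\int_0^t[\nabla\partial_t^2\vartheta]_4^2\lesssim\rho^2+\int_0^t\bigl(e_1^2+\|v'\|_2^2\bigr).
\]
Together with \eqref{dtva} and \eqref{e1}, this proves \eqref{r}.
\end{proof}

\section{Estimates of the free flow}\label{sec:free}

On $[0,t_1]$ put $\eta=\eps^{-1/2}\theta$ and $\Theta=\theta g$, and define
\begin{equation}\label{E}
\cE=\frac12\|U'\|_2^2+\frac12\int_\Omega\frac{\eta^2}{n}-(v',\Theta),\qquad
\cD=\nu\|\nabla U'\|_2^2+\int_\Omega\frac{|\nabla\eta|^2}{n}.
\end{equation}
Since $|(v',\Theta)|\lesssim\sqrt\eps\,\|v'\|_2\|\eta\|_2$, the energy $\cE$ is comparable to $\|U'\|_2^2+\|\eta\|_2^2$.

The pressure enters through $G=(I-\PP_\delta)(\Theta,0)$. We have $G=(\QQ\bar\Theta,0)+G^1$, where $G^1=(G^1_h,G_3)$ contains the modes $l\ne0$:
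\[
\widehat{G^1}(k,l)=\frac{\delta k\cdot\hat\Theta(k,l)}{\delta^2|k|^2+l^2}\,(\delta k,l).
\]
It follows that
\begin{equation}\label{G}
\|G^1\|_2+\|\partial_zG\|_2\lesssim\delta\|\Theta\|_{H^1},\qquad \|G\|_{H^1}\lesssim\|\Theta\|_{H^1},\qquad \partial_zG^1_h=\delta\nabla_hG_3 .
\end{equation}

The two terms corresponding to \eqref{bad} are
\[
\mathcal B=-(nw',g\cdot v')-\eps^{-1}(\theta/n,\,v'\cdot\nabla_hT^*).
\]
Use \eqref{FF} and the two identities $\partial_zv^0=ng$ and $fv'^\perp\cdot g=v'\cdot\nabla_hT^*/n$. They give
\begin{align}
\frac12\frac d{dt}\|U'\|_2^2+\nu\|\nabla U'\|_2^2&\le\eps^{-1}(\theta,w')-(nw',g\cdot v')+I_1,\label{id1}\\
\frac12\frac d{dt}\int_\Omega\frac{\eta^2}n+\int_\Omega\frac{|\nabla\eta|^2}n
&=-\eps^{-1}(\theta,w')-\eps^{-1}(\theta/n,\,v'\cdot\nabla_hT^*+R_T)+I_2,\label{id2}\\
\frac d{dt}(v',\Theta)&=\mathcal B-(\cF,G)-I_3,\label{id3}
\end{align}
where, with $R_h$ the horizontal part of $R$,
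\begin{align*}
I_1&=-(w'\partial_zv_a,v')-(v'\cdot\nabla_hU^*,U')-\delta^2(w'\partial_zw^*,w')-(R,U'),\\
I_2&=-\bigl(\eta\nabla\eta,\nabla(1/n)\bigr)+\tfrac12\bigl(\eta^2,D(1/n)\bigr),\\
I_3&=\nu(\nabla v',\nabla\Theta)+\bigl(\nabla\theta,\nabla(g\cdot v')\bigr)+(u'\cdot\nabla v^*+R_h,\Theta)
+(v'\cdot\nabla_hT^*+R_T,g\cdot v')-(\theta Dg,v').
\end{align*}

These relations hold for every Leray--Hopf solution after integration from $0$ to any $t\le t_1$. Indeed, \eqref{id1} is the usual relative energy inequality, obtained from \eqref{leray} by testing with the regular field $U^*$. For \eqref{id2}, note that $\theta$ is bounded, $\theta\in L^2H^1$ and $\partial_t\theta\in L^2H^{-1}$. The field $\Theta$ has the same three properties, while $U'\in L^2H^1$ and $\partial_tU'\in L^2H^{-1}+L^{5/4}L^{5/4}$. The product rule in \eqref{id3} then follows by mollification in space. The transport terms in it cancel because $\nabla\cdot u=0$.

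Add \eqref{id1} and \eqref{id2} and subtract \eqref{id3}. Both $\eps^{-1}(\theta,w')$ and $\mathcal B$ cancel, and we are left with
\begin{equation}\label{main}
\cE(t)+\int_0^t\cD\le\cE(0)+\int_0^t\sum_{j=1}^6I_j,
\end{equation}
where
\begin{align*}
I_4&=-\eps^{-1}(f\bar v'^\perp,\QQ\bar\Theta)-\eps^{-1}(R_T,\theta/n),\\
I_5&=-\eps^{-1}(fv'^\perp,G^1_h)+(\eps\delta)^{-1}(\theta,G_3)-(R,G)-(u^*\cdot\nabla U'+u'\cdot\nabla U^*,G),\\
I_6&=-(u'\cdot\nabla U',G).
\end{align*}
Each $I_j$ is integrable on $(0,t_1)$.

We estimate these terms on an interval $[0,t_2]\subset[0,t_1]$ on which
\begin{equation}\label{boot2}
\cE\le K^{-2}=\nu\sigma^{2/3}.
\end{equation}
Proposition \ref{prop:res} applies there. Put $\cH=\cD+\mu^2\cE$. The field $v'$ has zero mean, and $w'$ and $\eta$ vanish on $\partial\Omega$. So Poincar\'e's inequality, \eqref{lady} and \eqref{coef} give
\begin{equation}\label{H}
\|U'\|_{H^1}+\|w'\|_2\lesssim(\cH/\nu)^{1/2},\qquad \|\eta\|_{H^1}\lesssim\cH^{1/2},\qquad \|\Theta\|_{H^1}\lesssim(\eps\cH)^{1/2}.
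\end{equation}
Also $\|\Theta\|_\infty\lesssim1$ by the maximum principle.

\paragraph{Estimate of $I_1$.} By \eqref{coef} and $\partial_zw^*=-\nabla_h\cdot v^*$,
\[
|I_1|\lesssim\sqrt\eps\,\mu\|w'\|_2\|v'\|_2+\mu\|U'\|_2^2+r\bigl(\|U'\|_2+\sqrt\nu\,\|\nabla U'\|_2\bigr)
\lesssim(\mu\cE^{1/2}+r)\cH^{1/2}.
\]

\paragraph{Estimate of $I_2$.} Split $D=(\partial_t+u^*\cdot\nabla)+u'\cdot\nabla$. The terms that are quadratic in the free flow are $O(\mu\cE^{1/2}\cH^{1/2})$. By \eqref{lady} and \eqref{boot2}, the cubic term is bounded by a multiple of
\[
\int_\Omega\eta^2\bigl(|v'|+|w'|\bigr)\lesssim\|v'\|_2\|\eta\|_4^2+\|\nabla v'\|_2\|\eta\|_2\|\eta\|_{H^1}\lesssim\sigma^{1/3}\cH .
\]

\paragraph{Estimate of $I_3$.} The two diffusive terms satisfy
\begin{equation}\label{threshold}
\nu|(\nabla v',\nabla\Theta)|+\bigl|\bigl(\nabla\theta,\nabla(g\cdot v')\bigr)\bigr|\lesssim\bigl(\sqrt{\eps\nu}+\sqrt{\eps/\nu}\,\bigr)\cH\lesssim\sigma^{1/2}\cH .
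\end{equation}
The factor $\sqrt{\eps/\nu}$ reflects the threshold of theorem \ref{thm:failure}. By \eqref{coef} and \eqref{H}, the third and fourth terms of $I_3$ are $O((\mu\cE^{1/2}+r)\cH^{1/2})$. In the last term, $\partial_tg+u^*\cdot\nabla g$ is $O(K\mu)$, and contributes $O(\sqrt\eps K\mu\,\cE)=O(\mu\cE)$. Since $\sqrt\eps\,|\nabla_hg|\lesssim1$ and $|\partial_zg|\lesssim1$, the contribution of $u'\cdot\nabla g$ is bounded by a multiple of
\[
\|\eta\|_4\|v'\|_4\|v'\|_2+\sqrt\eps\,\|\nabla v'\|_2\|v'\|_{L^4_{xy}L^2_z}\|\eta\|_{L^4_{xy}L^2_z}
\lesssim\bigl(\nu^{-1/2}+\eps^{1/2}\nu^{-3/4}\bigr)\cE^{1/2}\cH\lesssim\sigma^{1/3}\cH .
\]

\paragraph{Estimate of $I_4$.} The choice of $\xi$ is used here. By \eqref{LK}, every field $a=\PP a$ satisfies
\[
(fa^\perp,\QQ\bar\Theta)=\bigl(f(\cK a)^\perp,\Theta\bigr)=(\cK a\cdot\nabla_hT^*,\theta/n).
\]
In view of \eqref{res}, the low frequencies of $\bar v'$ cancel:
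\[
I_4=-\eps^{-1}\bigl((I-S_K)\bar v'^\perp,\,f\,\QQ\bar\Theta\bigr)-\eps^{-1}(v_a\cdot\nabla_hT^*,\theta/n)-\eps^{-1}(w_a,\theta).
\]
In the last term we write $w_a=-\nabla_h\cdot\int_0^zv_a$ and integrate by parts. Then \eqref{param}, \eqref{e2} and \eqref{H} give
\[
|I_4|\lesssim\eps^{-1}K^{-2}\|\nabla v'\|_2\|\Theta\|_{H^1}+\eps^{-1}\|v_a\|_2\|\theta\|_{H^1}\lesssim\sigma^{1/6}\cH+e_1\cH^{1/2}.
\]

\paragraph{Estimate of $I_5$.} In the last term we move the derivative onto $G$. By \eqref{G}, $\partial_zG$ carries a factor $\delta$, which turns $w^*$ and $w'$ into components of $U^*$ and $U'$. Therefore
\[
|I_5|\lesssim\bigl(\eps^{-1}\delta\|v'\|_2+\eps^{-1}\|\theta\|_2+r+\|U^*\|_\infty\|U'\|_2\bigr)\|\Theta\|_{H^1}\lesssim(\cE^{1/2}+r)\cH^{1/2},
\]
where we used $\delta\le\sqrt\eps$.

\paragraph{Estimate of $I_6$.} By \eqref{lady}, the barotropic part of $G$ contributes
\[
|(v'\otimes v',\nabla_h\QQ\bar\Theta)|\lesssim\|v'\|_2\|v'\|_{H^1}\|\Theta\|_{H^1}\lesssim\sigma^{1/3}\cH .
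\]
For $G^1$, write $u'\cdot\nabla U'=\nabla_h\cdot(v'\otimes U')+\partial_z(w'U')$. By \eqref{G} and incompressibility,
\[
\bigl(\partial_z(w'v'),G^1_h\bigr)=\bigl(\nabla_h\cdot(\delta w'v'),G_3\bigr),\qquad \partial_z(\delta w'^2)=-2\delta w'\,\nabla_h\cdot v' .
\]
So $G^1$ contributes at most $C\int|U'||\nabla_hU'||G^1|$. By \eqref{G}, the $L^{18}$ bound for $\PP_\delta$, and $\|\Theta\|_\infty\lesssim1$,
\[
\|G^1\|_6\le\|G^1\|_2^{1/4}\|G^1\|_{18}^{3/4}\lesssim\bigl(\delta\|\Theta\|_{H^1}\bigr)^{1/4}\|\Theta\|_6^{1/4}\lesssim(\delta\eps\cH)^{1/4}.
\]
Consequently
\[
\int_\Omega|U'||\nabla_hU'||G^1|\lesssim\|U'\|_2^{1/2}\|U'\|_{H^1}^{3/2}\|G^1\|_6
\lesssim\sigma^{1/6}\Bigl(\frac{\delta\eps}{\nu^2}\Bigr)^{1/4}\cH\le\sigma^{1/6}\cH,
\]
by the last condition in \eqref{regime}.

\paragraph{Summary of estimates.} We have shown that $\sum_j|I_j|\lesssim\sigma^{1/6}\cH+(\mu\cE^{1/2}+r)\cH^{1/2}$. For $\sigma_0$ small, Young's inequality gives
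\begin{equation}\label{summary}
\sum_{j=1}^6|I_j|\le\tfrac12\cD+C(\mu^2\cE+r^2)\qquad\text{a.e. on }[0,t_2].
\end{equation}

\section{Proof of theorem \ref{thm:limit}}\label{sec:proof}

The energy of a weak solution need not be continuous, so we work with its majorant
\[
Y(t)=\cE(0)+\int_0^t\Bigl(\sum_jI_j-\cD\Bigr),\qquad 0\le t\le t_1 .
\]
This function is continuous, and $0\le\cE\le Y$ by \eqref{main}. The hypothesis on $E_\ini$, proposition \ref{prop:beta} and \eqref{e2} give $Y(0)\lesssim\rho^2=\sigma^{1/12}K^{-2}$. Let $t_2\in(0,t_1]$ be maximal such that $Y\le K^{-2}$ on $[0,t_2]$. Then \eqref{boot2} holds. By \eqref{summary} and \eqref{r},
\[
Y(t)+\frac12\int_0^t\cD\le C\rho^2+C\int_0^t\mu^2Y,\qquad t\le t_2 .
\]
Since $\int_0^{t_1}\mu^2\lesssim1$, Gr\"onwall's inequality yields
\begin{equation}\label{final}
\sup_{[0,t_2]}Y+\int_0^{t_2}\cD\lesssim\rho^2=\sigma^{1/12}K^{-2}.
\end{equation}
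For $\sigma_0$ small this gives $Y(t_2)<K^{-2}$, so $t_2=t_1$. It also gives $K\|S_K\bar v'\|_2\lesssim\sigma^{1/24}$ on $[0,t_1]$, which strictly improves \eqref{boot1}. Hence $t_1=\cT$.

Now $v-v_p=v'+v_\beta+v_g[\vartheta]+v_a$ and $T-T_p=\theta+\vartheta$. The bounds for $v$ and $T$ in \eqref{rate} follow from \eqref{final} and propositions \ref{prop:beta} and \ref{prop:size}. The bound for $w$ follows from $w-w_p=-\nabla_h\cdot\int_0^z(v-v_p)$.\qed

\section{Diffusive instability and the proof of theorem \ref{thm:failure}}\label{sec:failure}

In this section $Q=0$, $\delta=\eps$, $0<\nu\le B\eps$, and all functions are independent of $x$. Then \eqref{BE} is a two dimensional Navier--Stokes system for $(v_2,w)$, forced linearly by the advected and diffused scalars $v_1$ and $T$. Smooth data give global smooth solutions by the classical two dimensional theory \cite{CF}.

For $\bar v_0=0$, the solution of \eqref{PGE} is explicit: $T_p$ solves the heat equation, $v_p=v_g[T_p]$, and $v_{p,2}=w_p=0$. We construct a mode of meridional wavelength $O(\eps)$ that grows on the time scale $\eps$. We then pass to nonlinear instability by Grenier's method \cite{Gr}. One term of the expansion suffices, because the energy growth rate will be less than twice the growth rate of the mode.

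\subsection{The unstable mode}

Let $S=-\partial_yT_0/f$ and $n=\partial_zT_0$ be the initial shear and stratification. For each $y$, and for $s$ near the positive real axis, consider the system in $z$
\begin{equation}\label{ode}
(s^2+f^2)\phi'+i\pi fS\phi=\zeta,\qquad \zeta'=(\pi^2s^2+sn)\phi,\qquad \phi(0)=0,\quad\zeta(0)=1 .
\end{equation}
We look for $s$ such that $\phi(1)=0$.

Let $f_0=f(y_0)=\max f$. First take the constant coefficients $f=f_0$, $S=S_0>0$, $n=1$, and put $m=s^2+f_0^2$. Then
\[
\phi(1)=e^{i\gamma}\frac{\sin\omega}{m\omega},\qquad \gamma=-\frac{\pi f_0S_0}{2m},\qquad \omega^2=\gamma^2-\frac{\pi^2s^2+s}{m}.
\]
The equation $\omega^2=\pi^2$ is equivalent to
\[
4(s^2+f_0^2)\bigl(2s^2+f_0^2+s/\pi^2\bigr)=\Gamma^4,\qquad \Gamma:=(f_0S_0)^{1/2}.
\]
The left side has positive derivative for $s>0$. So for large $S_0$, the function $s\mapsto\phi(1)$ has a simple zero $s_0\sim8^{-1/4}\Gamma$. Since $8^{-1/4}>1/2$, we can fix $S_0\ge f_0$ so large that $\Gamma\ge24$ and $s_0>\Gamma/2+\pi^2B$.

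Now replace $S_0$ by $S_0\Sigma(z)$, where $\Sigma\in C_c^\infty(0,1)$ and $0\le\Sigma\le1$. The value $\phi(1)$ is holomorphic in $s$, and converges locally uniformly to the function above as $\Sigma\to1$ in $L^1$. By Hurwitz's theorem we can fix $\Sigma$ so that there is still a simple zero with real part greater than $\Gamma/2+\pi^2B$. Finally, choose
\[
T_0=z-b(y)\Sigma(z),\qquad b(y_0)=0,\quad b'(y_0)=f_0S_0,\quad |b'|\le fS_0,\quad \|b\|_\infty\|\Sigma'\|_\infty\le\tfrac12 ,
\]
with $b$ smooth and supported close to $y_0$. Then $|S|\le S_0$ and $|n-1|\le1/2$. At $y_0$ we have $S=S_0\Sigma$ and $n=1$. The heat equation preserves $\partial_zT_p\ge1/2$.

By the implicit function theorem, near $y_0$ there are smooth functions $s(y)$, $\phi(y,z)$, $\zeta(y,z)$ that solve \eqref{ode}, with $\phi(y,1)=0$ and
\[
\lambda(y):=s(y)-\pi^2\nu/\eps,\qquad \re\lambda\ge\Gamma/2 .
\]
Since $S=0$ and $n=1$ near $z=0,1$, the odd extension of $\phi$ is smooth.

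\subsection{The approximate solution}

Let $\chi(y)$ be a non-zero cut-off, $0\le\chi\le1$, supported where $s$ is defined. Let $a_0\in(0,1]$ and $\ell=\log(1/\eps)$, and set $t_*=\eps\ell/\Gamma$. Define
\[
\mathfrak a=a_0\chi(y)\exp\frac{i\pi y+\lambda(y)(t-t_*)}{\eps},\qquad A(t)=a_0\exp\frac{\Gamma(t-t_*)}{2\eps}.
\]
Then $|\mathfrak a|\le A$ on $[0,t_*]$, and $A(0)=a_0\sqrt\eps$. Put
\begin{gather*}
v_1^\sharp=\eps\partial_y\re\Bigl(\mathfrak a\,\frac{f\phi'+i\pi S\phi}{i\pi s}\Bigr),\qquad
v_2^\sharp=\partial_z\re(\mathfrak a\phi),\qquad w^\sharp=-\partial_y\re(\mathfrak a\phi),\\
T^\sharp=\eps\re\Bigl(\mathfrak a\,\frac{in\phi}{\pi}\Bigr),\qquad p^\sharp=\eps\re\Bigl(\mathfrak a\,\frac{i\zeta}{\pi s}\Bigr).
\end{gather*}
In the rest of this section $(u^*,T^*,p^*)=(u_p,T_p,p_p)+(u^\sharp,T^\sharp,p^\sharp)$. This flow is divergence-free and satisfies \eqref{bc} and the parity conditions. Constants below do not depend on $\eps$, $\nu$ or $a_0$.

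On $[0,t_*]$, the operators $\eps\partial_y$ and $\eps(\partial_t-\nu\Delta)$ act on $\mathfrak a$ times a fixed smooth function as multiplication by $i\pi$ and $s$, up to errors $O(\eps\ell A)$. The shear and stratification of the limit solution differ from $S$ and $n$ by $O(\eps\ell)$. Denote by $\hat v_1$, $\hat T$, $\hat p$ the leading amplitudes of $v_1^\sharp$, $T^\sharp/\eps$, $p^\sharp/\eps$. After multiplication by $\eps$, the leading parts of the equations for $v_1$, $v_2$, $\eps w$ and $T$ are
\[
s\hat v_1-f\phi'-i\pi S\phi,\qquad s\phi'+f\hat v_1+i\pi\hat p,\qquad -i\pi s\phi+\hat p'-\hat T,\qquad -i\pi n\phi+\pi^2\hat T .
\]
All four vanish, by the definitions and \eqref{ode}. The limit solution itself leaves a momentum residual $O(1)$. The quadratic terms are $O(A^2/\eps)$ in the equation for $U$ and $O(A^2)$ in the equation for $T$. So the residuals $R$ and $R_T$ of these two equations satisfy
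\begin{equation}\label{res2}
\eps\|R\|_2+\sqrt\eps\,\|R_T\|_2\lesssim\eps+A^2+\sqrt\eps\,\ell A\lesssim A^2+\eps\ell^2 .
\end{equation}

\subsection{Nonlinear instability}

Let $(u,T)$ be the solution of \eqref{BE} with data $(u^*,T^*)(0)$. Then $E_\ini\lesssim a_0\sqrt\eps$. For small $\eps$, $T(0)$ increases in $z$, so $0\le T(0)\le1$. Write $(u',\theta)=(u-u^*,T-T^*)$ and $W'=\eps w'$, and set
\[
Z^2=\alpha^2\|v_1'\|_2^2+\|v_2'\|_2^2+\|W'\|_2^2+\eps^{-1}\|\theta\|_2^2,\qquad \alpha^2=f_0/S_0\le1 .
\]
The pressure does no work in this weighted energy, because the flow is independent of $x$ and $v'$ has zero mean. Hence
\begin{align*}
\frac\eps2\frac d{dt}Z^2+\|\nabla\theta\|_2^2\le{}&(\alpha^2-1)(fv_1',v_2')-\alpha^2(SW',v_1')+\bigl((1-\partial_zT^*)\theta,w'\bigr)\\
&+C(a_0+\sqrt\eps)Z^2+C(A^2+\eps\ell^2)Z .
\end{align*}
Here we used \eqref{res2}, $|\eps\partial_yU^\sharp|+|\partial_zU^\sharp|\lesssim a_0$, and $|\partial_yT^*|\lesssim1$. The first two terms on the right are at most
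\[
f_0\|v_1'\|_2\bigl(\|v_2'\|_2+\|W'\|_2\bigr)\le\frac{f_0}{\sqrt2\,\alpha}Z^2=\frac\Gamma{\sqrt2}Z^2 .
\]
In the third term write $w'=-\partial_y\int_0^zv_2'$ and integrate by parts. Since $|1-\partial_zT^*|\le1$ and $|\partial_y\partial_zT^*|\lesssim1$, this term is at most $\|\partial_y\theta\|_2^2+(\frac14+C\sqrt\eps)Z^2$. Because $\Gamma\ge24$, we have $\Gamma/\sqrt2+1\le3\Gamma/4$. For small $a_0$ and $\eps$ we therefore obtain
\[
\eps Z'\le\tfrac34\Gamma Z+C(A^2+\eps\ell^2),\qquad Z(0)=0 .
\]
The source $A^2$ grows at the larger rate $\Gamma/\eps$, and $e^{3\Gamma t_*/(4\eps)}=\eps^{-3/4}$. By Gr\"onwall's inequality,
\[
Z(t_*)\le C\bigl(a_0^2+\eps^{1/4}\ell^2\bigr).
\]
On the other hand, $\|v_2^\sharp(t_*)\|_2\to c_1a_0$ as $\eps\to0$, uniformly in $\nu$, where $c_1=2^{-1/2}\|\chi\,\partial_z\phi\|_2>0$. Fix $a_0$ so small that $Ca_0\le c_1/4$ and $E_\ini\le\sqrt\eps$. Since $v_{p,2}=0$, for all small $\eps$
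\[
\|v(t_*)-v_p(t_*)\|_2\ge\|v_2^\sharp(t_*)\|_2-Z(t_*)\ge c_1a_0/2 .
\]
This proves theorem \ref{thm:failure}.\qed

\end{document}
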